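\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conc}{Conc}
\DeclareMathOperator{\Pos}{Pos}
\newcommand{\riem}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}

\begin{document}

\title{A finiteness theorem for $c$-concordant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

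\begin{abstract}
We prove a finiteness theorem for positive scalar curvature in dimensions at most seven, with no assumption on diameter or volume. Metrics whose Yamabe constant is bounded below, and whose sectional curvature is bounded relative to the minimum of the scalar curvature, span a finitely generated group of bordism classes. We deduce the same for concordance classes in dimensions $5$, $6$ and $7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Consider a closed Riemannian manifold $(M,g)$ of dimension $n\geq3$. Its {\it Yamabe constant} is
$$\mu(M,[g])=\inf_{u\neq0}\frac{\int_M\frac{4(n-1)}{n-2}|du|^2+\Scal_gu^2}{\left(\int_M|u|^{\frac{2n}{n-2}}\right)^{\frac{n-2}n}}.$$
This number is positive exactly when $[g]$ contains a metric of positive scalar curvature, or {\it psc metric}. On a compact manifold with minimal boundary, the same formula defines the {\it relative Yamabe constant}.

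Following Humbert \cite{humbert}, for $c\geq0$ we write $\riem_c(M)$ for the set of metrics with $\mu(M,[g])>c$. Two of them are {\it $c$-concordant} if their conformal classes are induced on the ends of $M\times[0,1]$ by a metric with positive relative Yamabe constant. The equivalence classes form a set $\conc_c(M)\subset\conc_0(M)$. By the next result \cite{ab}, $\conc_0(M)$ is the usual set of concordance classes of psc metrics.

\begin{theorem}\label{ab} {\bf (Akutagawa, Botvinnik; 2002)}
Let $W$ be a compact Riemannian manifold of dimension at least $4$ with positive relative Yamabe constant. Any psc metric in the conformal class induced on $\pa W$ extends to a psc metric on $W$ which is a product near $\pa W$.
\end{theorem}

Humbert showed that, for $c$ below a dimensional constant, $\conc_c(M)$ is unchanged by surgeries of dimension $2,\dots,n-3$. We study how large these sets can be.

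Fix a finite group $\pi$ and $G\in\{{\rm SO},{\rm Spin}\}$. A {\it structure} on a manifold will mean a $G$-structure together with a map to $B\pi$. Let $\Pos_n$ be the bordism group of closed psc $n$-manifolds with a structure, the bordisms being psc and products near the boundary. The following is due to Stolz, after work of Hajduk \cite{hajduk}; see \cite{rs,fh}.

\begin{theorem}\label{stolz} {\bf (Hajduk, Stolz)}
There is an exact sequence of abelian groups
$$\Om^G_{n+1}(B\pi)\longrightarrow R_{n+1}\stackrel{\pa}{\longrightarrow}\Pos_n$$
with the following property. Let $M$ be a closed connected psc manifold of dimension $n\geq5$ with fundamental group $\pi$. Assume that $M$ is spin if $G={\rm Spin}$, and oriented with non-spin universal cover if $G={\rm SO}$. Then $R_{n+1}$ acts freely and transitively on $\conc_0(M)$, and $\pa$ sends the element carrying $g$ to $g'$ to $[M,g']-[M,g]$.
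\end{theorem}

There are many lower bounds for these sets. Index theory gives infinitely many classes on $S^7$ \cite{gl} and on all $S^{4k-1}$, $k\geq2$ \cite{carr}; see \cite{berw,fh} for later developments. In dimension three, psc metrics were classified up to deformation and diffeomorphism by Marques \cite{marques}. For $n\geq5$ the index might detect all concordance classes on $S^n$, but to our knowledge it is not even known whether they form a finitely generated group. Cheeger's compactness arguments \cite{cheeger} give an upper bound only when the diameter is bounded, and then they give finitely many classes.

For $c,\Lambda>0$ we set
$$\riem_{c,\Lambda}(M)=\Big\{g\in\riem_c(M)\ \Big|\ \Scal_g>0,\ |{\rm sec}_g|\leq\Lambda\min_M\Scal_g\Big\}.$$
Every psc metric lies in one of these sets. The conditions control the local geometry, but not the diameter, the volume or the Betti numbers. Our main result is:

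\begin{theorem}\label{main}
Let $3\leq n\leq7$ and $c,\Lambda>0$. The classes $[M,g]$, where $M$ runs over all closed $n$-manifolds with a structure and $g\in\riem_{c,\Lambda}(M)$, generate a finitely generated subgroup of $\Pos_n$.
\end{theorem}

\begin{cor}\label{cor1}
Let $5\leq n\leq7$ and $c,\Lambda>0$. There is a finitely generated subgroup $F\subset R_{n+1}$ such that, for every $M$ as in Theorem \ref{stolz}, the classes in $\conc_c(M)$ which meet $\riem_{c,\Lambda}(M)$ lie in a single orbit of $F$.
\end{cor}

One cannot expect finitely many classes: the iterated connected sums of a psc metric of non-zero index on $S^7$ can all be taken in one set $\riem_{c,\Lambda}(S^7)$. The theorem also turns the finite generation problem into a question about local geometry.

\begin{cor}\label{cor2}
Let $5\leq n\leq7$. The group $\conc_0(S^n)$ is finitely generated if and only if there are $c,\Lambda>0$ such that every concordance class meets $\riem_{c,\Lambda}(S^n)$.
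\end{cor}

The proof cuts $M$ along hypersurfaces into {\it blocks} taken from a finite list. These are manifolds with corners such that $4\Delta+\Scal$ is positive on the block and on each of its faces. Here $\Delta$ is the non-negative Laplacian. We then show that all manifolds assembled from such a list span a finitely generated group. The closest earlier result that we know is three-dimensional: Bessi\`eres, Besson and Maillot \cite{bbm} used the Ricci flow to write a complete manifold of bounded geometry and uniformly positive scalar curvature as a connected sum of pieces from a finite list.

Our cuts use the stability argument of Schoen and Yau \cite{sy} in the form of Gromov's $\mu$-bubbles \cite{gromov}. The scheme of stretching the metric and then cutting around the points of a net, keeping both sides and the wall, comes from OpenAI's proof of the codimension two width conjecture \cite{openai}. Here we need in addition positivity on every stratum, control of the bordism class, and finitely many pieces. We use one result of that preprint, its theorem on local stretching. Put $\mathcal D(h,f)=\Scal_h-2\Delta_hf-|df|_h^2$.

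\begin{theorem}\label{stretch} {\bf (OpenAI; 2026)}
Let $n\geq2$, $0<\delta<1/10$ and $L_*=1.004$. There are $D,\tau\geq1$, depending only on $n$ and $\delta$, with the following property. Let $h\geq h_0$ be smooth metrics on an $n$-manifold without boundary, with $h_0$ complete, and let $f\geq\tau$ be smooth. Let $A$ be compact and $B$ closed, both non-empty, with $\dist_{h_0}(A,B)\geq D$. For every $0<d<\delta$ there are smooth $h'\geq h$ and $f'\geq f$, equal to $h$ and $f$ outside a compact subset of $\{\dist_{h_0}(A,\cdot)<D\}$, such that $\dist_{h'}(A,B)\geq L_*D$ and
$$\mathcal D(h',f')\geq\mathcal D(h,f)+(f'^2-f^2)-\delta(\tr_hh_0-\tr_{h'}h_0)f'^2-d\,f'^2.$$
\end{theorem}

We have not been able to remove the bound $\Lambda$, so the finite generation of $R_{n+1}$ itself remains open. The assumption $n\leq7$ is needed only for the smoothness of $\mu$-bubbles.

\section{Walls}

In this section all closed manifolds have dimension $3\leq n\leq7$. We explain how to cut along a new hypersurface while respecting the previous cuts.

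\subsection{A quadratic form}\label{form}
On a Riemannian manifold $U$, possibly with corners, we set
$$Q(v)=\int_U4|dv|^2+\Scal v^2,\qquad \la(U)=\inf\frac{Q(v)}{\|v\|_{L^2}^2},$$
where $v\neq0$ is Lipschitz with compact support in $U$. Thus $\la$ is a Neumann eigenvalue if $U$ is compact and a Dirichlet eigenvalue if $U$ is open.

If $M$ is closed and $\la(M,g)>0$, then $\mu(M,[g])>0$. The psc metrics in $[g]$ are mutually isotopic, so $g$ and a structure determine a class $[M,g]\in\Pos_n$. This class is constant along paths of metrics with $\la>0$. By Theorem \ref{ab}, two such classes agree if they are joined by a bordism with $\la>0$ and product boundary.

If a compact $U$ is divided into compact pieces, then $\la(U)$ is at least the minimum of $\la$ over the pieces. We also use the localization formula
\begin{equation}\label{ims}
Q(v)=\sum_jQ(\chi_jv)-4\int_U\sum_j|d\chi_j|^2v^2\qquad\text{if }\sum_j\chi_j^2=1.
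\end{equation}

\subsection{Systems of walls}\label{walls}
Let $\Om_1,\dots,\Om_k$ be compact domains in a closed manifold $(M,g)$, with smooth boundaries $\Sigma_i$. Let $x_i$ be the signed distance to $\Sigma_i$, negative in $\Om_i$, truncated to take values in $[-\ell,\ell]$.

\begin{defn}
The $\Om_i$ form a {\it system of walls of width $\ell$} if each collar $\{|x_i|<\ell\}$ is the Riemannian product $\Sigma_i\times(-\ell,\ell)$, and on it the functions $x_j$, $j\neq i$, do not depend on the second factor.
\end{defn}

The walls meet orthogonally, so at most $n$ collars contain a given point. Impose for each $i$ one of the conditions $x_i\leq0$, $x_i=0$, $x_i\geq0$. A component $b$ of the resulting set is a {\it block}, and $I(b)$ is the set of indices for which $x_i=0$ was imposed. A block is a compact manifold with corners, and its connected faces are blocks.

Assume $\ell\geq100$. Fix an even smooth $\zeta\geq0$ with support in $(-1,1)$ and integral $2$. For $T\geq0$, let $g_T\geq g$ be obtained by replacing each $dx_i^2$ by $(1+T\zeta(x_i))^2dx_i^2$. This lengthens every collar by $2T$, so up to isometry
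\begin{equation}\label{pieces}
(M,g_T)=\bigcup_b\ b\times[-T,T]^{I(b)}.
\end{equation}

\begin{lemma}\label{neumann}
Every block satisfies $\la(b)\geq\la(M,g)-70/\ell^2$. The same lower bound holds for $\la(M,g_T)$, for all $T\geq0$.
\end{lemma}

\begin{proof}
Put $I=I(b)$, $\alpha_j=\cos(\pi x_j/2\ell)$ and $\beta_j=\sin(\pi|x_j|/2\ell)$. For a set $J$ of indices disjoint from $I$, let $\chi_J=\prod_{j\in J}\alpha_j\prod_{j\notin I\cup J}\beta_j$. On $b$ we have $\sum\chi_J^2=1$ and $4\sum|d\chi_J|^2\leq(n-|I|)\pi^2/\ell^2$.

Let $v$ be a function on $b$. Then $\chi_Jv$ vanishes outside the $j$-th collar for $j\in J$, and on $\Sigma_j$ for $j\notin I\cup J$. Reflect it evenly in the variables $x_j$, $j\in J$. Extend it to the collars $i\in I$ by multiplying with $\prod_{i\in I}\alpha_i$, and by zero to the rest of $M$. The result is Lipschitz, and its Rayleigh quotient is that of $\chi_Jv$ plus $|I|\pi^2/\ell^2$. Since $n\pi^2<70$, Formula \eqref{ims} gives the first claim. The second follows from \eqref{pieces}.
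\end{proof}

\subsection{Adding a wall}
\subsubsection{Statement of the result}

\begin{prop}\label{wall}
Let $(M,g)$ carry a system of walls of width $\ell\geq100$, possibly empty, and assume $\la(M,g_T)\geq\kappa$ for all $T\geq0$. Let $A,B$ be non-empty closed sets with $\dist_g(A,B)\geq10\ell$. There is a smooth function $t$ with $|dt|_g\leq1$, $t\leq-2\ell$ on $A$ and $t\geq2\ell$ on $B$, with the following property. For every large $T$ there are a path of metrics from $g_T$ to a metric $g'\geq g/2$, and a domain $\Om$, such that:
\begin{enumerate}
\item the path is constant outside $\{|t|<\ell/2\}$, and along it the set $V=\{|t|<\ell\}$ satisfies $\la(V)\geq\kappa-100/\ell^2$;
\item $\{t\leq-\ell/2\}\subset\Om\subset\{t<\ell/2\}$, and $\Om_1,\dots,\Om_k,\Om$ is a system of walls of width $\ell$ for $g'$.
\end{enumerate}
\end{prop}

\begin{remark}\label{global}
These conclusions concern only $V$. Suppose that such paths are performed simultaneously on disjoint sets $V$ in a closed manifold with $\la\geq\kappa$. Then $\la\geq\kappa-140/\ell^2$ on the whole manifold along the path. To see this, apply \eqref{ims} to $\cos\theta$ and $\sin\theta$, where $\theta$ increases linearly from $0$ to $\pi/2$ as $|t|$ goes from $\ell/2$ to $\ell$.
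\end{remark}

\subsubsection{Proof of Proposition \ref{wall}}
Take a smooth $t_0$ with $|t_0-\dist(A,\cdot)|\leq1$ and $|dt_0|\leq4/3$. Let $q_0:M\to M$ act on each collar coordinate by a smooth function which vanishes on $[-2,2]$, is the identity outside $[-10,10]$, and has derivative in $[0,3/2]$. Set $t=\frac12t_0\circ q_0-\frac52\ell$, and add a small constant so that $\pm\ell/2$ are regular values. This function has the stated bounds, and it does not depend on $x_i$ where $|x_i|\leq2$.

From now on we work with $g_T$, and constants do not depend on $T$. We write $y_i$ for the signed $g_T$-distance to $\Sigma_i$.

\medskip\noindent{\bf Step 1. The limit spaces.}
For a block $b$, let $\hat b$ be obtained by attaching $a\times[0,\infty)^m$ along each face $a$ of codimension $m$. Put $Z_b=\hat b\times\mR^{I(b)}$, and extend $t|_b$ to $Z_b$ so that it is constant in the added directions. By \eqref{pieces}, the spaces $Z_b$ and $(M,g_T)$ have uniformly bounded geometry and uniformly polynomial volume growth.

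Let $T_j\to\infty$ and $p_j\in M$. After passing to a subsequence, there is a block $b$ such that larger and larger balls around $p_j$ in $(M,g_{T_j})$ are isometric to balls in $Z_b$, with centres in a bounded set, by isometries preserving $t$. Here $I(b)$ consists of the $i$ with $T_j-|y_i(p_j)|\to\infty$. In particular, if $y_i(p_j)$ is bounded, then $\pa/\pa y_i$ becomes a translation of $\mR^{I(b)}$. Each $Z_b$ occurs as such a limit, so $\la(Z_b)\geq\kappa$.

\medskip\noindent{\bf Step 2. The weight.}
Let $\mathcal L=4\Delta+\Scal-\kappa+\ell^{-2}$. Since $\mathcal L\geq\ell^{-2}$, there is a unique $u\in H^1_0(V)$ with $\mathcal Lu=1$, and $u>0$. For $\rho=\exp(-\dist(p,\cdot)/4\ell)$, integration by parts gives
\begin{equation}\label{agmon}
\int\rho^2u\,\mathcal Lu\geq\ell^{-2}\|\rho u\|_{L^2}^2-4\int|d\rho|^2u^2\geq\tfrac34\ell^{-2}\|\rho u\|_{L^2}^2.
\end{equation}
By polynomial growth, $\|\rho\|_{L^2}$ is bounded independently of $p$ and $T$. Hence $u$ has uniformly bounded local $H^1$-norms, and uniformly bounded derivatives of all orders on $\{|t|\leq3\ell/4\}$. It is also uniformly positive there, since a non-negative solution of $\mathcal Lu=1$ has no interior zero.

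A limit of these functions solves the Dirichlet problem $\mathcal Lu=1$ on $\{|t|<\ell\}\subset Z_b$, with bounded local $H^1$-norms. Applying \eqref{agmon} to a difference shows that there is only one such solution. We call it $u_b$. By uniqueness it is invariant under $\mR^{I(b)}$.

\medskip\noindent{\bf Step 3. The $\mu$-bubble.}
For $s\in(0,1/\ell)$, define on $\{|t|<\ell/2\}$
$$h=h_s=s-\frac{4\pi}{\ell}\tan\frac{\pi t}{\ell}.$$
Since $2|dh|\leq8\pi^2/\ell^2+(h-s)^2/2$ and $(h-s)^2/2\leq h^2+s^2$, we have
\begin{equation}\label{hineq}
h^2-2|dh|\geq-80/\ell^2.
\end{equation}
We minimize
$$\mathcal A_s(\Om)=\int_{\pa\Om}u^2-\int\big(1_\Om-1_{\{t\leq0\}}\big)h_su^2$$
over the sets of finite perimeter which agree with $\{t\leq0\}$ outside a compact subset of $\{|t|<\ell/2\}$. Near $t=\pm\ell/2$ the level sets of $t$ have uniformly bounded weighted mean curvature, while $h$ blows up. The usual barrier argument \cite{zhu,cl} therefore gives a minimizer $\Om$ whose boundary $\Sigma$ lies in $\{|t|\leq\ell/2-\eta\}$, with $\eta>0$ independent of $s$ and $T$. Since $n\leq7$, the regularity and compactness theorems for perimeter minimizers \cite{maggi} show that $\Sigma$ is smooth. They also show that along the sequences of Step 1 it subconverges smoothly, with multiplicity one.

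Each limit is a local minimizer of $\mathcal A_s$ in $Z_b$, for the weight $u_b$, and agrees with $\{t\leq0\}$ where $|t|>\ell/2-\eta$. We claim that there is at most one such set, except for countably many $s$.

Let $E,E'$ be such sets for parameters $s<s'$. Let $F_r$ be the intersection of $E\setminus E'$ with the ball of radius $r$ about a fixed point, and put $m(r)=\int_{F_r}u_b^2$. Compare $E$ with $E\setminus F_r$, compare $E'$ with $E'\cup F_r$, and add. Inside the ball the sum of the perimeters does not increase, so for almost every $r$
$$(s'-s)\,m(r)\leq2m'(r).$$
Polynomial growth forces $m=0$, that is, $E\subset E'$. If uniqueness fails at $s$, choose two minimizers and take their symmetric difference. These sets have positive measure, and they are disjoint for distinct $s$. This proves the claim.

Fix $s$ for which uniqueness holds in all the finitely many $Z_b$. Every limit is then invariant under $\mR^{I(b)}$. By smooth subconvergence, the hypersurfaces $\Sigma$ have tubular neighbourhoods of uniform size for large $T$. Let $d_T$ be the signed distance to $\Sigma$ composed with a fixed odd non-decreasing function which is the identity near $0$ and locally constant outside a small interval. Then $d_T$ is uniformly smooth. Step 1 shows that, for each $i$,
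\begin{equation}\label{almost}
\frac{\pa d_T}{\pa y_i}\longrightarrow0\quad\text{with all derivatives, uniformly on }\{|y_i|\leq\ell+4\},
\end{equation}
as $T\to\infty$.

\medskip\noindent{\bf Step 4. Positivity on the wall and on both sides.}
Let $\nu$ be the outer normal of $\Om$, and let $\mathrm{II}$ and $H$ be the second fundamental form and mean curvature of $\Sigma$. Let $V_-=V\cap\Om$, and let $V_+$ be the closure of $V\setminus\Om$ in $V$. On $V_\pm$ consider the forms
$$Q_\pm(v)=Q(v)\mp2\int_\Sigma Hv^2,$$
and let $Q_\Sigma$ be the form $Q$ of $\Sigma$. We claim that
\begin{equation}\label{three}
Q_-,\ Q_+,\ Q_\Sigma\ \geq\ \kappa-81/\ell^2.
\end{equation}

Put $\varphi=2\log u$ and $S=\Scal+4\Delta u/u$, so that $S\geq\kappa-\ell^{-2}$. The first variation gives $H+\pa_\nu\varphi=h$. Hence
$$Q_\pm(uw)=\int_{V_\pm}(4|dw|^2+Sw^2)u^2\mp2\int_\Sigma hw^2u^2.$$
Let $h_+=\max(h,0)$, extended by zero to $\{t\geq\ell/2\}$, and put $\xi=h_+w^2$ on $V_+$. Comparing $\Om$ with $\Om\cup\{\xi>z\}$ and integrating over $z>0$, we obtain
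$$\int_\Sigma\xi u^2\leq\int_{V_+}(|d\xi|-h\xi)u^2.$$
Now $4h_+|w||dw|\leq4|dw|^2+h_+^2w^2$. With \eqref{hineq} this yields
$$2\int_\Sigma hw^2u^2\leq\int_{V_+}\Big(4|dw|^2+\frac{80}{\ell^2}w^2\Big)u^2,$$
which proves \eqref{three} for $Q_+$. For $Q_-$, exchange $\Om$ with its complement and $h$ with $-h$.

Set $P=|\mathrm{II}|^2+\Ric(\nu,\nu)-\nabla^2\varphi(\nu,\nu)$. The second variation gives
$$\int_\Sigma\big(|dw|^2-(P+\pa_\nu h)w^2\big)u^2\geq0.$$
By the Gauss equation, $\Scal_\Sigma+4\Delta_\Sigma u/u=S+h^2+|\mathrm{II}|^2-2P$. Therefore
$$Q_\Sigma(uw)\geq\int_\Sigma(S+h^2-2|dh|)w^2u^2,$$
and \eqref{three} follows.

\medskip\noindent{\bf Step 5. Straightening.}
Let $q:M\to M$ act on each $y_i$ by a fixed smooth non-decreasing function which vanishes for $|y_i|\leq\ell+2$ and is the identity for $|y_i|\geq\ell+3$. By \eqref{almost}, $d_T\circ q-d_T\to0$ uniformly with all derivatives. So $\{d_T\circ q\leq0\}$ is the image of $\Om$ under a diffeomorphism which is supported in $\{|t|<\ell/2\}$ and tends to the identity in the same sense.

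Replace $\Om$ by this domain. The forms in \eqref{three} change by $o(1)\|v\|_{H^1}^2$. By the uniform trace inequality they are bounded below by $\|v\|_{H^1}^2-C\|v\|_{L^2}^2$. Hence \eqref{three} holds with $90$ in place of $81$ for large $T$. The domain $\Om$ is now exactly independent of $y_i$ where $|y_i|\leq\ell+2$. We fix such a $T$.

\medskip\noindent{\bf Step 6. Inserting the collar.}
Near $\Sigma$ write $g_T=dr^2+\gamma_r$, and let $H_r$ be the mean curvature of the level $r$. For $a\in[0,\ell+1]$, cut $M$ along $\Sigma$ and insert the product $\Sigma\times[-a,a]$. The resulting Lipschitz metric is $dr^2+\gamma_{\psi_a(r)}$, where $\psi_a(r)={\rm sign}(r)\max(|r|-a,0)$. On the enlarged $V$, let $Q^a$ be the sum of $Q_-$, $Q_+$ and the form $Q$ of the inserted product. Then $Q^a\geq\kappa-90/\ell^2$.

Replace $\psi_a$ by its convolution $\psi$ with an even mollifier of width $\epsilon$. The smooth metric $dr^2+\gamma_{\psi(r)}$ has scalar curvature
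$$(1-\psi'^2)\Scal_{\gamma_\psi}+\psi'^2\Scal_{g_T}(\cdot,\psi)-2\psi''H_\psi,$$
and $\psi''$ is the mollification of the Dirac mass at $a$ minus the one at $-a$. By the trace inequality, its form $Q$ differs from $Q^a$ by $O(\epsilon^{1/2})\|v\|_{H^1}^2$, uniformly in $a$. As in Step 5, we obtain $\la(V)\geq\kappa-100/\ell^2$ for small $\epsilon$.

For $a=0$ this metric is $g_T$. Reparametrizing $r$ in a small interval, we view these metrics as a path on $M$, constant outside a thin neighbourhood of $\Sigma$ and bounded below by $g_T/2$. For $a=\ell+1$, the hypersurface $\Sigma$ has a product collar of width $\ell$. Where $|y_i|\leq\ell+1$, the normal geodesics of $\Sigma$ preserve $y_i$, and the construction commutes with translation in $y_i$. So we obtain a system of walls of width $\ell$. This proves Proposition \ref{wall}.

\section{Blocks}

We show here that finitely many blocks span a finitely generated subgroup of $\Pos_n$. The argument is modelled on Baas--Sullivan bordism \cite{baas}, which is applied to psc metrics in \cite{rs,fuehring}.

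\subsection{Block systems and cycles}\label{cycles}
Our manifolds with corners are compact and have embedded faces. A metric is {\it collared} if, near each interior point of a face of codimension $k$, it is the product of that face with $[0,\epsilon)^k$. By the collar theorem, collared metrics on the proper faces which agree on intersections extend to a collared metric.

\begin{defn}
A {\it block system} is a finite set $\cB$ of connected manifolds with corners, each with a collared metric and $\la>0$. Every connected face of an element of $\cB$ is isometrically identified with an element of $\cB$, compatibly with faces of faces. Distinct faces of one element correspond to distinct elements.
\end{defn}

We write $a\leq b$ if $a$ is a face of $b$ or $a=b$. If the codimension is $k$, the elements $e$ with $a\leq e\leq b$ correspond to the subsets of the $k$ normal directions of $a$ in $b$: one records the directions tangent to $e$.

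\begin{defn}
A {\it cycle} over $\cB$ is a family of manifolds with corners $P_a$, $a\in\cB$, possibly empty, with $\dim P_a=n-\dim a$. They carry collared metrics and transitive isometric inclusions $P_b\subset P_a$ for $a\leq b$. We require that $P_a$ be the disjoint union of the interiors of the $P_b$, $b\geq a$. Near the interior of $P_b$ it must have the form $P_b\times[0,\epsilon)^k$, where $P_e$ is given by the vanishing of the coordinates tangent to $e$.
\end{defn}

Multiply all lengths in the $P_a$ by $T$, and glue the products $b\times P_b$ along the common faces $a\times P_b$ of $a\times P_a$ and $b\times P_b$. Near an interior point of $a\times P_b$, the products $e\times P_e$ with $a\leq e\leq b$ fit together as the $2^k$ orthants of $a\times\mR^k\times P_b$. We thus obtain a smooth family of closed Riemannian $n$-manifolds $|P|_T$. By Paragraph \ref{form},
\begin{equation}\label{adiabatic}
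\la(|P|_T)\geq\min_{b\in\cB}\la(b)-O(T^{-2}).
\end{equation}

From now on a cycle includes a structure on $|P|$. It then defines a class $[P]\in\Pos_n$, namely that of $|P|_T$ for large $T$. Cycles are closed under disjoint union and reversal of the structure, so these classes form a subgroup $\Gamma(\cB)\subset\Pos_n$.

\begin{remark}\label{cubes}
Let $(M,g)$ have a system of walls whose blocks are identified with elements of $\cB$, compatibly with faces. Let $P_b$ consist of one cube $[-1,1]^I$ for each block of $M$ identified with $b$, where $I$ is the index set of that block. The faces of this cube correspond to the adjacent blocks. If distinct blocks containing a common block are identified with distinct elements, this is a cycle, and $|P|_T=(M,g_T)$ by \eqref{pieces}. Since $\la(M,g_T)>0$ for all $T\geq0$, we get $[M,g]\in\Gamma(\cB)$ for every structure on $M$.
\end{remark}

\subsection{Finite generation}
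\subsubsection{Statement of the results}
If $b$ is maximal in $\cB$, then $\cB\setminus\{b\}$ is a block system, and $P_b$ is a closed manifold for every cycle $P$.

\begin{lemma}\label{eliminate}
Let $b$ be maximal. Assume that $P_b=\pa Y$, with $Y$ compact, and that the structure on $b\times P_b\subset|P|$ extends to $b\times Y$. Then $[P]=[P']$ for a cycle $P'$ over $\cB\setminus\{b\}$. The pieces $a\times P_a$ with $a\not\leq b$, and their structures, are unchanged.
\end{lemma}

\begin{prop}\label{fg}
For every block system, $\Gamma(\cB)$ is finitely generated.
\end{prop}

\subsubsection{Proof of Lemma \ref{eliminate}}
We perform a generalized surgery on all the $P_a$ at once, using Milnor's model for the trace \cite{milnor}. After scaling, $P_b$ has a neighbourhood $P_b\times\{y\in[0,\infty)^k:|y|<3\}$ in each $P_a$ with $a\leq b$, where $k=\dim b-\dim a$. Let $\hat Y=Y\cup(P_b\times[\frac12,\infty))$. Choose a smooth function $\rho\geq0$ on $\hat Y$ with $\rho(x,r)=r^2$ on the cylinder and $\rho\leq\frac14$ on $Y$. Put
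$$L_a=\big\{(z,y)\in\hat Y\times[0,\infty)^k\ :\ -1\leq|y|^2-\rho(z)\leq1,\ \ \rho(z)|y|^2<4\big\}.$$
Where $\rho(z)|y|^2>1$, the point $z=(x,r)$ lies in the cylinder. Glue this part of $L_a$ to $\big(P_a\setminus(P_b\times\{|y|\leq1\})\big)\times[-1,1]$ by
$$((x,r),y)\longmapsto\big((x,ry),\,|y|^2-r^2\big).$$
The result is a compact manifold with corners $W_a$. For $a\not\leq b$ put $W_a=P_a\times[-1,1]$.

The formulas respect the coordinate faces, so the $W_a$ have the same face relations as the $P_a$. They have two further faces, at the levels $\pm1$. At level $-1$ we recover $P$, through the map $y\mapsto y\sqrt{1+|y|^2}$. At level $1$ we have $y\neq0$, so the family $P'$ found there has $P'_b=\emptyset$.

Starting from the maximal elements of $\cB$, extend the metrics of $P$ to compatible collared metrics on the $W_a$. Gluing the products $a\times W_a$ gives a bordism $|W|$ from $|P|$ to $|P'|$ with product boundary. For $a\leq b$, the usual retraction of $W_a$ onto $P_a\cup W_b$ respects the faces, and $W_b\cong Y$. Hence $|W|$ deformation retracts onto $|P|\cup(b\times Y)$, and the structure extends over $|W|$. As in \eqref{adiabatic}, $\la(|W|_T)>0$ for large $T$. Theorem \ref{ab} gives $[P]=[P']$.

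\subsubsection{Proof of Proposition \ref{fg}}
We use induction on the size of $\cB$, starting from the empty system. Let $b$ be maximal. If $b$ has no $G$-structure, then $P_b$ is always empty. Otherwise fix an orientation of $b$, and let $\mathfrak s$ run over the finitely many isomorphism classes of $G$-structures inducing it.

On each component of $b\times P_b$, the $G$-structure is the product of some $\mathfrak s$ with a $G$-structure on the second factor. The map to $B\pi$ gives a map $P_b\to{\rm Map}(b,B\pi)$. We obtain an element
$$o(P)\in\bigoplus_{\mathfrak s}\Om^G_{n-\dim b}\big({\rm Map}(b,B\pi)\big),$$
additive in $P$, whose vanishing implies the hypothesis of Lemma \ref{eliminate}. The mapping space is homotopy equivalent to a finite union of classifying spaces of finite groups. So this direct sum is finitely generated.

Choose cycles $P^1,\dots,P^r$ whose images generate the image of $o$. For any $P$ there are integers $m_i$ with $o(P-\sum m_iP^i)=0$. By Lemma \ref{eliminate}, the group $\Gamma(\cB)$ is generated by the $[P^i]$ and $\Gamma(\cB\setminus\{b\})$. This completes the induction.

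\section{$c$-concordant metrics}

Fix $3\leq n\leq7$ and $c,\Lambda>0$. We may restrict attention to connected manifolds. We first replace the metrics in $\riem_{c,\Lambda}$ by metrics with only finitely many local shapes. This is the property known for tilings as finite local complexity.

\subsection{Families of finite type}
Consider a family of closed Riemannian manifolds $(M,g)$, each with an immersion $\Phi$ into a fixed Euclidean space and a finite set of coloured marked points. They may carry further data, such as functions, other metrics or walls. Balls $B(p,r)$ will always refer to the original metric $g$.

A {\it patch of radius $r$} is a ball about a marked point, with all its data. An isomorphism of patches is a diffeomorphism which preserves the centre and the data and commutes with $\Phi$. It is unique if it exists. The family has {\it finite type} if for every $r$ there are finitely many patches of radius $r$ up to isomorphism.

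\begin{remark}\label{rule}
Suppose that we modify the data on disjoint balls of a fixed radius about the points of one colour. Make the modification once for each isomorphism class of patches of some fixed larger radius, and transport it by the isomorphisms. The new family again has finite type, because each new patch is determined by a larger old one. All modifications below are made in this way.
\end{remark}

\begin{lemma}\label{flc}
Let $S,R>0$. Every $g\in\riem_{c,\Lambda}(M)$ can be deformed through psc metrics, and $M$ can be given an immersion and marked points, so that the resulting family has finite type and:
\begin{enumerate}
\item $\Scal\geq S$, and $\Phi$ is injective on every ball of radius $R$;
\item the marked points are $1$-dense and have one of $N$ colours, and distinct points of the same colour are more than $R$ apart.
\end{enumerate}
The number $N$ is independent of $(M,g)$.
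\end{lemma}

\begin{proof}
Normalize $\min\Scal=1$. Testing the Yamabe quotient with a cut-off function and using volume comparison, we get
$$c\Vol B(p,\tfrac12)^{\frac{n-2}n}\leq C\Vol B(p,1)\leq C'\Vol B(p,\tfrac12).$$
So these volumes are bounded below, and hence so is the injectivity radius \cite{cgt}. Run the Ricci flow for a short time depending only on $n$ and $\Lambda$, and rescale. By Shi's estimates \cite{shi}, we may assume that $\Scal\geq S+1$, with uniform bounds on the injectivity radius and on all derivatives of the curvature.

Fix a small $r_0$ and take a maximal $r_0$-separated set. Divide it into a bounded number of classes, so that points of one class are more than $10(R+r_0)$ apart. For each of its points $p$ choose an orthonormal frame, and a radial cut-off $\chi_p$ equal to $1$ on $B(p,2r_0)$ with support in $B(p,3r_0)$. Each class gives a map $\sum_p\chi_p\cdot(1,\exp_p^{-1})$ to $\mR^{n+1}$. Together these maps form an immersion $\Phi_0:M\to\mR^K$. It is uniformly bounded with all derivatives, and uniformly bi-Lipschitz on balls of radius $2R$.

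The normal disc bundle $\varpi:E\to M$ of some fixed small radius immerses in $\mR^K$, and we use the Euclidean coordinate $y$ on it. The map $F=\Phi_0\circ\varpi$ and the matrix of $\varpi^*g$ are uniformly smooth. The differential $dF$ has the eigenvalue $0$ with multiplicity $K-n$, and its other eigenvalues are near $1$.

At each point of $E$ lying over $\epsilon\mZ^K$, take the Taylor polynomials of degree $6$ of $F$ and $\varpi^*g$, and round their coefficients to $\epsilon^7\mZ$. Patch these polynomials with a fixed periodic partition of unity at scale $\epsilon$. On the disc bundle of half the radius we obtain $\tilde F$ and a symmetric tensor $\tilde g$, which are $O(\epsilon)$-close to $F$ and $\varpi^*g$ in $C^6$.

Let $\Pi(y)$ be the spectral projection of $d\tilde F(y)$ for the eigenvalues near $0$. Following an idea of \cite{fmn}, consider the section $\Pi(y)(y-\tilde F(y))$ of the image bundle of $\Pi$. For $\tilde F=F$ it equals $y-F(y)$, which vanishes transversally along $M$. For a uniformly small $\epsilon$, its zero set is therefore the graph $\tilde M$ of a $C^4$-small section of $E$. Identify $\tilde M$ with $M$, and let $\Phi$ be its map to $\mR^K$. The metric $\tilde g|_{\tilde M}$ is $C^2$-close to $g$, so the segment between them is psc and (1) holds.

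For each lattice point within $\epsilon\sqrt K$ of $\tilde M$, mark the nearest point of $\tilde M$. A ball of radius $R$ contains a bounded number of marked points, so we can colour them as in (2). A patch of given radius is determined by a bounded number of lattice cubes of $E$, their incidences, their positions in a bounded part of $\mR^K$, the rounded coefficients and the colours. There are finitely many possibilities for these data.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Choose $\delta$ with $1-(n+1)\delta=L_*^{-2}$, and let $D,\tau$ be given by Theorem \ref{stretch}. Apply Lemma \ref{flc} with $S=\tau^2+1$ and $R=10D$. This does not change the classes in $\Pos_n$.

The members of the family with diameter at most $4D+2000$ fall into finitely many isometry classes. They contribute a finitely generated subgroup, so we discard them. For a marked point $p$ put
$$A_p=\overline{B(p,D)},\qquad B_p=M\setminus B(p,2D).$$
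These sets are non-empty and at distance at least $D$, and the $A_p$ cover $M$. Fix $\ell\geq100$ with $\ell^2>210(N+1)$.

\medskip\noindent{\bf Step 1. Stretching.}
We construct pairs $(h_j,f_j)$, starting from $(g,\tau)$, such that $h_j\geq g$, $f_j\geq\tau$ and
\begin{equation}\label{round}
\dist_{h_j}(A_p,B_p)\geq L_*^jD\ \text{ for all }p,\qquad\mathcal D(h_j,f_j)\geq1+L_*^{-2j}f_j^2.
\end{equation}
Given $(h_j,f_j)$, go through the colours in turn. At each point $p$, apply Theorem \ref{stretch} to $A_p$ and $B_p$ with $d=\delta/2N$. Use the current metric, with background metric $h_j$, both multiplied by $L_*^{-2j}$. The change is supported in $B(p,2D)$, and the conclusions can be checked in a neighbourhood of that ball. So Remark \ref{rule} applies.

A given point of $M$ is affected at most $N$ times in this round. The decrements of the trace of $h_j$ are non-negative with sum at most $n$, and the function only increases. Hence every pair $(h,f)$ occurring in the round satisfies
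$$\mathcal D(h,f)\geq\mathcal D(h_j,f_j)+L_*^{-2j}\big((1-(n+1)\delta)f^2-f_j^2\big)\geq1+L_*^{-2j-2}f^2.$$
The last pair satisfies \eqref{round} for $j+1$. With $u=e^{-f/2}$ we have $\mathcal D(h,f)=\Scal_h+4\Delta_hu/u$, so all these metrics have $\la\geq1$.

After a number of rounds independent of $M$, we reach a family of finite type whose metrics $\bar h$ satisfy
$$\la(M,\bar h)\geq1,\qquad\dist_{\bar h}(A_p,B_p)\geq2^N\cdot10\ell\ \text{ for all }p.$$

\medskip\noindent{\bf Step 2. The effect of stretching on the class.}
Theorem \ref{stretch} does not provide a concordance, so we estimate the change of class. Perform the modifications of Step 1 one point at a time. Let $h,h'$ be consecutive metrics, differing only in $B(p,2D)$. The patch of radius $2D+2000$ at $p$, equipped with both metrics, belongs to a finite list.

Apply Proposition \ref{wall} to $h$, with no previous walls, width $100$, and the sets $\overline{B(p,2D)}$ and $M\setminus B(p,2D+1000)$. Make one choice for each patch in the list. The same deformation applies to $h'$. By Remark \ref{global} it preserves both classes, and by Lemma \ref{neumann} all the resulting blocks have $\la>0$.

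Let $\cB_0$ consist of the components of $\pa\Om$ and of two copies of each component of $\Om$, one for each metric. Only finitely many systems $\cB_0$ occur. By Remark \ref{cubes}, the difference $[M,h']-[M,h]$ is the class of a cycle over $\cB_0$ together with the blocks outside $\Om$. Each outside block is maximal and occurs twice, with opposite structures. Lemma \ref{eliminate}, with $Y$ an interval, removes these blocks one after another. Hence $[M,h']-[M,h]\in\Gamma(\cB_0)$.

By Proposition \ref{fg}, the sum $\Gamma_1$ of these finitely many groups is finitely generated. For every $M$ and every structure,
\begin{equation}\label{difference}
[M,\bar h]-[M,g]\in\Gamma_1.
\end{equation}

\medskip\noindent{\bf Step 3. Cutting.}
Starting from $\bar h$, we construct walls $\Om_1,\dots,\Om_N$ of width $\ell$, one for each colour. Suppose that $j<N$ of them have been constructed, for a family of finite type with metrics $\hat h\geq2^{-j}\bar h$ satisfying $\la(M,\hat h)\geq1-210j/\ell^2$.

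By Lemma \ref{neumann}, passing to $\hat h_T$ lowers this bound by at most $70/\ell^2$. Apply Proposition \ref{wall} to $A_p,B_p$ for the points $p$ of colour $j+1$. There are finitely many patches, so one value of $T$ serves for all of them, and we make the choices as in Remark \ref{rule}. We obtain disjoint domains $\Om_p$ with $A_p\subset{\rm int}\,\Om_p$ and $\Om_p\subset B(p,2D)$. Let $\Om_{j+1}$ be their union. By Remark \ref{global}, the induction hypothesis holds for $j+1$. All these deformations have $\la>0$, so the class remains $[M,\bar h]$.

\medskip\noindent{\bf Step 4. Conclusion.}
By Lemma \ref{neumann}, each final block $b$ satisfies $\la(b)\geq1-(210N+70)/\ell^2>0$. It meets some $A_p$, of colour $j$ say. Then $b\subset\Om_j$, and by connectedness $b\subset\Om_p\subset B(p,2D)$.

Thus $\Phi$ embeds $b$, and it is even injective on the union of any two blocks which meet. Identify two blocks, in the same or in different manifolds, when they have the same image under $\Phi$ with the same metric. These identifications are compatible with faces. Since the family has finite type, they give a finite block system $\cB$. Remark \ref{cubes} shows that $[M,\bar h]\in\Gamma(\cB)$.

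With \eqref{difference}, all the classes $[M,g]$ lie in $\Gamma_1+\Gamma(\cB)$. This abelian group is finitely generated by Proposition \ref{fg}, and hence so is each of its subgroups. This proves Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor1}}
Let $\Gamma\subset\Pos_n$ be the subgroup in Theorem \ref{main}, and put $F=\pa^{-1}(\Gamma)$. Since $\pi$ is finite, $\Om^G_{n+1}(B\pi)$ is finitely generated. By exactness, so is $F$. If $g,g'\in\riem_{c,\Lambda}(M)$, the element of $R_{n+1}$ carrying $g$ to $g'$ has image $[M,g']-[M,g]\in\Gamma$. It therefore belongs to $F$.

\subsection{Proof of Corollary \ref{cor2}}
Take $\pi$ trivial and $G={\rm Spin}$. The action on the round metric identifies $R_{n+1}$ with $\conc_0(S^n)$, with connected sum as the group law \cite{gajer,hajduk}. If every class meets $\riem_{c,\Lambda}(S^n)$, this group is finitely generated by Corollary \ref{cor1}.

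Conversely, choose finitely many psc metrics representing generators, their inverses and zero. By the Gromov--Lawson construction, each is isotopic to a metric containing two disjoint copies of a fixed standard cap with a cylindrical neck. Removing caps and joining the necks in a chain, we represent every class by a metric made from finitely many types of pieces. These metrics have uniformly bounded geometry and uniformly positive scalar curvature. They satisfy a uniform Sobolev inequality, so their Yamabe constants have a positive lower bound. Hence they all lie in one set $\riem_{c,\Lambda}(S^n)$.

\end{document}
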